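\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[thm]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ttr}{\tau_{\rm tr}}
\newcommand{\nrec}{n_{\rm rec}}
\newcommand{\ntr}{n_{\rm tr}}

\begin{document}
\title[FEP in Higher Dimensions: Parity and Transience Times]{Parity and Transience Times of the Facilitated Exclusion Process in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the three main theorems of Kim, Lee and Seo on the facilitated exclusion process on the torus $\T_N^d$, $d\ge2$. First, for both parities of $N$, the recurrent class is unique if and only if there are fewer than $\lceil N/2\rceil^d$ vacancies. Second, from Bernoulli data of density $\rho<1/(9d\,6^d)$, the absorption time has exact order $(\log N)^3$. Third, the time needed to reach the recurrent set is at least of order $N$ for $\rho\in(1/2,1-2^{-d})$ when $N$ is even, and for $\rho\in(1/2,1-2^{1-d})$ when $N$ is odd. The last bound holds for every initial law that is a block factor of i.i.d.\ variables. In this class both intervals are optimal up to their endpoints, so the dependence on parity is real. The conjectured exponential lower bound for Bernoulli data remains open.
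\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Model and the Main Questions}
In the facilitated exclusion process (FEP) on $\T_N^d=(\Z/N\Z)^d$, a particle moves to a vacant neighboring site at rate one, but only when another particle stands directly behind it. Thus the only transition is $110\to101$, read along any of the $2d$ lattice directions. The dynamics is conservative and irreversible, and configurations with the same number of particles may end up in different recurrent classes. We ask when the recurrent class is unique, and we estimate the \emph{transience time} $\ttr$, the first time at which the configuration is recurrent.

\subsection{Known Results and Conjectures}
On the ring, more than $N/2$ particles give a single recurrent class, formed by the configurations with isolated vacancies \cite{BESS20}. From Bernoulli data of density $\rho<1/2$, the ring freezes after a time of order $(\log N)^3$ \cite{BEKL26}.

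For $d\ge2$, the best results known to us are the three theorems of Kim, Lee and Seo \cite{KLS26}.
\begin{enumerate}
\item[(A)] The recurrent class is unique if there are fewer than $\lfloor N/2\rfloor^d$ vacancies, and is not unique if there are at least $\lceil N/2\rceil^d$. This leaves a window of order $N^{d-1}$ for odd $N$.
\item[(B)] For Bernoulli data with $\rho$ below a constant that is doubly exponentially small in $d$, the process is absorbed and $c\log N<\ttr<C(\log N)^{3d+1}$ with high probability.
\item[(C)] For Bernoulli data with $\rho\in(1/2,3/4)$ and even $N$, one has $\ttr>cN/\log N$ with high probability.
\end{enumerate}
In \cite[Remark 2.6]{KLS26} they conjecture that $\ttr>e^{cN^d}$ for all $\rho\in(1/2,1-2^{-d})$. They also raise the problems of extending (C) to this whole interval and to odd $N$, where they expect an analogue of the transience criterion behind (C).

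\subsection{Our Results}

\subsubsection*{Main Result 1: The Exact Structural Threshold and a Parity Effect}
Theorem \ref{thm1} closes the window in (A). Theorem \ref{thm2} then decides when evenly spread configurations are recurrent. On even tori this happens above density $1-2^{-d}$, while on odd tori it happens already above $1-2^{1-d}$. In particular, the transience criterion expected in \cite{KLS26} for odd $N$ is false in dimension two.

\subsubsection*{Main Result 2: The Exact Order of the Absorption Time}
Theorem \ref{thm3} replaces both bounds in (B) by $(\log N)^3$, in every dimension. It also enlarges the density range to one that is only exponentially small in $d$.

\subsubsection*{Main Result 3: A Linear Lower Bound on the Full Interval}
Theorem \ref{thm4} removes the logarithm from (C) and covers all of $(1/2,1-2^{-d})$ for even $N$. For odd $N$ it covers $(1/2,1-2^{1-d})$, which includes the interval of (C) when $d\ge3$. It also shows that neither interval can be enlarged, apart from its endpoints, without using more than the local nature of the initial law.

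\subsubsection*{Ideas of the Proofs}
A line with few vacancies can be rearranged almost freely. By induction on the dimension the same holds for a hyperplane, so lines and hyperplanes can store and carry vacancies. An extremal argument describes the only obstruction to spreading the vacancies evenly. On an odd torus of high density this obstruction contains an empty $2\times\dots\times2$ box, which the dynamics cannot create. This explains the parity effect.

At low density we use two observations from \cite{KLS26}: a box never loses its last particle, and the spatial second moment has positive drift. Instead of the islands of \cite{KLS26}, we consider the cluster visited by the actual trajectory, which has only $O(\log N)$ sites. The matching lower bound comes from isolated segments that behave as in the one-dimensional analysis of \cite{BEKL26}.

At intermediate density we follow the plan of \cite{KLS26}, combining a deterministic criterion with finite speed of propagation. Our criterion tolerates a positive fraction of exceptional lines, which is why no logarithm is lost.

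\section{Main Results}

\begin{notation}
Throughout, $N\ge5$ and $M:=\lceil N/2\rceil$. The constants $c,C>0$ depend only on $d$ and the initial law. Distances are measured in the supremum norm. The words \emph{adjacent} and \emph{connected} refer to nearest neighbors unless stated otherwise. ``With high probability'' means with probability tending to one as $N\to\infty$.
\end{notation}

\subsection{Model}
A configuration is an element $\eta\in\{0,1\}^{\T_N^d}$, and $n$ denotes its number of vacancies (zeros). Let $\mathcal V=\{\pm e_1,\dots,\pm e_d\}$. Each pair $(x,v)\in\T_N^d\times\mathcal V$ carries an independent Poisson clock of rate one, with \emph{support} $\{x-v,x,x+v\}$. When it rings, the particle at $x$ jumps to $x+v$ if $\eta(x-v)=\eta(x)=1$ and $\eta(x+v)=0$. This defines the FEP $(\eta_t)_{t\ge0}$. Equivalently,
\begin{equation}\label{eq:rule}
\text{a vacancy at $x$ can move to $x+v$ if and only if $x+v$ and $x+2v$ are occupied.}
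\end{equation}
We say that $\eta$ can \emph{reach} $\xi$ if a finite sequence of legal jumps leads from $\eta$ to $\xi$. We write $\nu_\rho$ for the Bernoulli product measure of density $\rho$.

A \emph{box} is a translate of $\{0,1\}^d$, and it is \emph{empty} if all its sites are vacant. When a particle leaves a box, its facilitator lies in that box. Hence, as used in \cite[Lemma 4.4]{KLS26},
\begin{equation}\label{eq:box}
\text{no jump creates an empty box.}
\end{equation}

\begin{defn}
A \emph{line} is a set $\T_N\times\{y\}$ with $y\in\T_N^{d-1}$; we call it the line $y$. It is \emph{light} if it has at most $M-1$ vacancies, that is, fewer than $N/2$. Otherwise it is \emph{heavy}. A configuration is \emph{light} if all its lines are light. It is \emph{spread} if, in addition, no line contains two adjacent vacancies.
\end{defn}

\subsection{Structural Thresholds}

\begin{thm}\label{thm1}
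Let $d\ge2$ and $1\le n<N^d$. The configurations with $n$ vacancies contain exactly one recurrent class if and only if $n<M^d$. In that case the class has more than one element.
\end{thm}

Define
\[
(\nrec,\ntr):=\begin{cases}
(M^d-1,\ M^d)&\text{if $N$ is even},\\
\bigl(N(M-1)M^{d-2},\ (NM+1)M^{d-2}\bigr)&\text{if $N$ is odd},
\end{cases}
\]
and put $\rho_{\rm even}:=1-2^{-d}$ and $\rho_{\rm odd}:=1-2^{1-d}$. As $N\to\infty$ with a fixed parity $\pi\in\{\text{even},\text{odd}\}$, both $\nrec/N^d$ and $\ntr/N^d$ tend to $1-\rho_\pi$.

\begin{thm}\label{thm2}
Let $d\ge2$.
\begin{enumerate}
\item If $n\le\nrec$, all spread configurations with $n$ vacancies belong to one recurrent class $\mathfrak L$. It is the only recurrent class that can be reached from a configuration with $n$ vacancies and no empty box.
\item If $n\ge\ntr$, every light configuration with $n$ vacancies is transient.
\end{enumerate}
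\end{thm}

For $d=2$ and odd $N$, part (1) says that \emph{every} spread configuration is recurrent. This includes configurations whose line densities all lie in $(1/2,3/4)$, which are transient for even $N$ by \cite[Lemma 5.4]{KLS26}.

\subsection{Dynamical Regimes}

\begin{thm}\label{thm3}
Let $d\ge2$ and $0<\rho<1/(9d\,6^d)$. There are $c,C>0$ such that
\[
\lim_{N\to\infty}\PP_{\nu_\rho}\Bigl[c(\log N)^3<\ttr<C(\log N)^3,\quad \eta_{\ttr}\text{ is absorbing}\Bigr]=1.
\]
\end{thm}

We call an initial law $\mu$ a \emph{block factor} if it is the law of
\[
\eta_0(x)=f\bigl((U_{x+u})_{u\in\{-R,\dots,R\}^d}\bigr),\qquad x\in\T_N^d,\quad N>2R,
\]
where the $U_x$ are i.i.d., and where $R$, $f$ and the law of $U_0$ do not depend on $N$. Its \emph{density} is $\EE[\eta_0(0)]$. The measure $\nu_\rho$ is a block factor with $R=0$.

\begin{thm}\label{thm4}
Let $d\ge2$, and let $N$ range over the integers of a fixed parity $\pi$.
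\begin{enumerate}
\item Let $\mu$ be a block factor of density $\rho\in(1/2,\rho_\pi)$, for instance $\nu_\rho$. There are $c,C>0$ such that, for all $N$ and all $t\ge0$,
\[
\PP_\mu[\ttr\le t]\le C\exp\Bigl(-c\Bigl(\frac N{1+t}\Bigr)^d\Bigr).
\]
In particular, $\ttr>t_N$ with high probability whenever $t_N=o(N)$.
\item For every $\rho\in(0,1/2)\cup(\rho_\pi,1)$, there is a block factor of density $\rho$ under which $\ttr=0$ with high probability.
\end{enumerate}
\end{thm}

\begin{remark}
We neither prove nor disprove the conjecture $\ttr>e^{cN^d}$ for Bernoulli data. Finite speed of propagation gives no information beyond times of order $N$, and going further seems to require real control of the active phase.

Our results do suggest that the conjecture should be restricted when $N$ is odd. Let $\rho\in(\rho_{\rm odd},\rho_{\rm even})$; for $d=2$ this is the whole conjectured interval. By Theorem \ref{thm4}, one and the same block factor of density $\rho$ has $\ttr=0$ on odd tori, while $\ttr$ is at least of order $N$ on even tori. Moreover, for odd $N$ and $n\le\nrec$, Theorem \ref{thm2} and \eqref{eq:box} show that a trajectory ends in $\mathfrak L$ unless some initially empty box stays empty forever. We therefore expect the conjecture to fail for odd $N$ in this range, but this is only an expectation.
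\end{remark}

\subsubsection*{Organization of the Paper}
Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec3}. Section \ref{sec4}, which can be read independently, proves Theorem \ref{thm3}. Section \ref{sec5} proves Theorem \ref{thm4}.

\section{\label{sec3}Recurrent Structure and Proofs of Theorems \ref{thm1} and \ref{thm2}}

\subsection{Moving Vacancies Between Light Lines}
We use the following one-dimensional fact from \cite{BESS20}; see also \cite[Lemma 5.3]{KLS26}.

\begin{lem}\label{lem:1d}
On $\T_N$, a configuration with fewer than $N/2$ vacancies can reach every configuration that has the same number of vacancies, no two of them adjacent.
\end{lem}

Thus a light line can be \emph{rearranged}, by jumps inside it, so that a prescribed site is occupied. If the line has a vacancy, the prescribed site can instead be made vacant.

\begin{lem}\label{lem:transport}
\begin{enumerate}
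\item Let $d\ge2$, and suppose that every heavy line is occupied at $x_1=1$. Then a vacancy can be transferred from any light line to any other line with at most $M-2$ vacancies. The transfer leaves all other line counts, and the configurations of the heavy lines, as they were.
\item For $d\ge1$, a light configuration can reach every spread configuration with the same number of vacancies.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Rearrange the light lines so that the hyperplane $\{x_1=1\}$ contains exactly one vacancy, situated on the source line. By \eqref{eq:rule}, this vacancy can move freely in the hyperplane. Move it to the target line.

(2) Repeated use of (1) produces any vector of line counts with entries at most $M-1$ and the correct sum. Then apply Lemma \ref{lem:1d} to each line.
\end{proof}

Translates of spread configurations are spread. Consequently,
\begin{equation}\label{eq:control}
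\parbox{0.82\textwidth}{if $\eta$ can reach a light configuration, then it can reach one in which a prescribed site is occupied and, provided $n\ge1$, one in which that site is vacant.}
\end{equation}

\subsection{Reaching a Light Configuration}

\begin{prop}\label{prop:light}
A configuration $\eta$ with $n$ vacancies can reach a light configuration in each of the following cases:
\begin{enumerate}
\item[(a)] $d\ge1$ and $n<M^d$;
\item[(b)] $d\ge2$, $N$ is odd, $\eta$ has no empty box, and $n\le N(M-1)M^{d-2}$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $d$. For $d=1$, case (a) is the definition of lightness. Let $d\ge2$, put $m:=M^{d-1}$, and write sites as $(y,z)\in\T_N^{d-1}\times\T_N$. Fixing $z$ gives a \emph{layer}, and fixing $y$ gives a \emph{column}. Let $n_z$ be the number of vacancies in layer $z$. Call the layer \emph{sparse} if $n_z\le m-1$, and \emph{dense} otherwise.

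Jumps inside a layer form a $(d-1)$-dimensional FEP. By the induction hypothesis, such jumps can make any sparse layer light, and \eqref{eq:control} applies to it. It therefore suffices to make all layers sparse. In both cases we have
\begin{equation}\label{eq:cap}
n\le N(m-1).
\end{equation}
This is clear in case (b). In case (a) it follows from
\[
N(m-1)\ge(2M-1)(m-1)=M^d-1+(M-1)(m-2).
\]

Define the \emph{excess} $E:=\sum_z(n_z-m+1)_+$. A configuration reachable from $\eta$ is \emph{optimal} if it minimizes $E$ and, subject to this, the number of dense layers. Suppose for a contradiction that the minimal excess is positive. By \eqref{eq:cap}, every optimal configuration has a layer with $n_z\le m-2$; call such a layer \emph{unsaturated}. For an optimal $\xi$, let $B=B(\xi)\ne\emptyset$ be the set of those $y$ for which $(y,z)$ is vacant in some dense layer $z$.

\smallskip
\emph{Step 1. In an optimal configuration, $B\ne\T_N^{d-1}$. Moreover, both neighbors of every sparse layer are dense and have vacancy set exactly $B$.}

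First let $z$ be unsaturated, and let $y\in B$. Rearrange all sparse layers so that they are occupied in column $y$. This column still contains a vacancy, and all its vacancies lie in dense layers. Suppose that $(y,z-1)$ is occupied. Then the first vacancy met when going from $(y,z)$ in direction $e_d$ can be moved, step by step, to $(y,z)$. This lowers $E$, which is impossible. Hence $(y,z-1)$ is vacant, and by symmetry so is $(y,z+1)$. The second assertion therefore holds for unsaturated $z$.

Suppose next that $B=\T_N^{d-1}$. Then each unsaturated layer $z$ can be paired with the entirely vacant layer $z+1$, and these pairs are disjoint. By convexity, each pair contains at least $N^{d-1}\ge(2M-1)^{d-1}\ge2m-1$ vacancies. Every unpaired layer contains at least $m-1$. This contradicts \eqref{eq:cap}, so we may fix $y_0\notin B$.

Finally, let $n_z=m-1$. Rearrange the sparse layers so that $(y_0,z)$ is the only vacancy in column $y_0$, and move this vacancy along the column to an unsaturated layer. The new configuration is optimal, its dense layers are unchanged, and $z$ is now unsaturated. The first part of the argument therefore applies to $z$.

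\smallskip
\emph{Step 2. Case \textup{(a)}.}
By Step 1, no two sparse layers are adjacent. So there are at least $M$ dense layers, and $n\ge Mm=M^d$, a contradiction. From now on we are in case (b).

\smallskip
\emph{Step 3. We have $n\ge M|B|$.}

Call a jump \emph{internal} if both its endpoints lie in dense layers. Such a jump preserves $E$ and creates no dense layer. By optimality it cannot make a dense layer sparse. It thus leads to an optimal configuration with the same set of dense layers.

An internal jump also preserves $B$. This is obvious for a jump along a column. A jump inside a layer leaves untouched at least one of the two neighbors of a given sparse layer, and by Step 1 the vacancy set of that neighbor equals $B$ both before and after the jump.

Let $z+1,\dots,z+r$ be a maximal run of dense layers, and let $y\in B$. In the segment $\{y\}\times\{z+1,\dots,z+r\}$, perform jumps in direction $e_d$, with support inside the segment, until none is possible. These jumps are internal, so by Step 1 both ends of the segment are still vacant. As no further jump is possible, the segment has no two adjacent particles. It therefore contains at least $(r+1)/2$ vacancies, and it contained the same number before the jumps.

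Each run is preceded by exactly one sparse layer, so the numbers $r+1$ sum to $N$. Hence every column $y\in B$ has at least $N/2$ vacancies, and therefore at least $M$.

\smallskip
\emph{Step 4. Case \textup{(b)}.}
Since $N$ is odd, some run has length $r\ge2$. Its first layer has vacancy set $B$, and its second has a vacancy set $B'\subset B$ with $|B'|\ge m$. By \eqref{eq:box} the configuration has no empty box, so $B'$ contains no $(d-1)$-dimensional box.

If $d=2$, this is absurd, because $|B'|\ge M>N/2$. If $d\ge3$, Step 3 gives $|B'|\le n/M\le N(M-1)M^{d-3}$. By case (b) in dimension $d-1$ and \eqref{eq:control}, jumps inside the second layer can then bring a vacancy to column $y_0\notin B$. These jumps are internal, so this contradicts the invariance of $B$.
\end{proof}

\subsection{Building a Frozen Set of Vacancies}
Call a subset $A$ of a torus \emph{blocking} if, for every $x\in A$ and every unit vector $v$, at least one of $x+v$ and $x+2v$ lies in $A$. By \eqref{eq:rule}, a blocking set that is vacant remains vacant forever. Products of blocking sets are blocking, and so is the complement of any set without adjacent sites. The basic example in $\T_N$, used in \cite{KLS26}, is
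\[
A_1:=\{0,2,\dots,2M-2\},\qquad|A_1|=M.
\]
For odd $N$, the set $A_1^d$ contains a box, so by \eqref{eq:box} it cannot be emptied starting from a spread configuration. We need blocking sets that the dynamics is able to build.

Call a set \emph{peelable} if its points can be listed as $y_1,\dots,y_k$ so that, for each $i$, there is a unit vector $v_i$ with $y_i\pm v_i\notin\{y_1,\dots,y_{i-1}\}$. Equivalently, the points can be deleted one at a time, each deleted point having no remaining neighbor along some axis. This resembles Dhar's burning test for sandpiles \cite{Dha90}.

\begin{lem}\label{lem:odd}
For odd $N$, there is a peelable blocking set $B_2\subset\T_N^2$ with $|B_2|=NM+1$.
\end{lem}

\begin{proof}
Let
\[
P_0:=\{(a,b):a-b\in\{2,4,\dots,N-1\}\bmod N\},\qquad P:=\bigl(P_0\cup\{(0,0)\}\bigr)\setminus\{(-1,0),(0,1)\}.
\]
The set $P$ has $N(M-1)-1$ points, no two of them adjacent. So $B_2:=\T_N^2\setminus P$ is blocking and has the stated size.

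We delete the points of $B_2$, each time choosing one that lies between two sites which belong to $P$ or are already deleted. Delete $(-2,0)$, which lies between $(-2,\pm1)$, and then $(-1,0)$, which lies between $(-2,0)$ and $(0,0)$. Delete $(0,2)$, which lies between $(\pm1,2)$, and then $(0,1)$, which lies between $(0,0)$ and $(0,2)$. No point of $P_0$ remains, so we can delete all remaining points with $a-b\in\{3,5,\dots,N-2\}$.

What is left is the staircase $(1,0),(1,1),(2,1),\dots,(N,N-1)$, which we delete in this order. This is allowed because $(j+1,j)$ lies between $(j,j)$ and $(j+2,j)\in P_0$, while $(j,j)$ lies between $(j,j-1)$ and $(j,j+1)\in P_0$.
\end{proof}

\begin{prop}\label{prop:freeze}
Let $d\ge2$ and $n\ge\ntr$. Every light configuration with $n$ vacancies can reach a configuration in which at least $M^{d-1}$ lines are heavy and stay heavy forever.
\end{prop}

\begin{proof}
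If $d=2$ and $N$ is odd, no such light configuration exists. Otherwise define $B\subset\T_N^{d-1}$ by
\[
B:=A_1^{d-1}\quad\text{for even }N,\qquad B:=B_2\times A_1^{d-3}\quad\text{for odd }N.
\]
This set is blocking, $|B|\ge M^{d-1}$, and $M|B|=\ntr$. It is also peelable. Indeed, for even $N$ it has no adjacent sites, and for odd $N$ the copies of $B_2$ can be peeled one after another, each within its own plane. Let $y_1,\dots,y_k$ and $v_1,\dots,v_k$ be as in the definition. It suffices to make the blocking set $A_1\times B$ vacant.

Suppose that the lines $y_1,\dots,y_{i-1}$ have vacancy set exactly $A_1$ and that all other lines are light; this holds for $i=1$. The light lines contain $n-(i-1)M\ge M$ vacancies in total. Since $1\notin A_1$, Lemma \ref{lem:transport}(1) applies. It lets us give line $y_i$ exactly $M-1$ vacancies and line $y_i+v_i$ at least one, while keeping all light lines light.

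Put $a:=2M-2$. The three lines $y_i$ and $y_i\pm v_i$ are light. Using Lemma \ref{lem:1d}, rearrange them so that line $y_i$ has vacancy set $A_1\setminus\{a\}$, the site $(a,y_i+v_i)$ is vacant, and $(a,y_i-v_i)$ is occupied. By \eqref{eq:rule}, the vacancy at $(a,y_i+v_i)$ can move to $(a,y_i)$. This completes step $i$.
\end{proof}

\subsection{Proofs of the Structural Theorems}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $n<M^d$. By Proposition \ref{prop:light}(a) and Lemma \ref{lem:transport}(2), every configuration can reach every spread configuration with $n$ vacancies. So the recurrent class is unique and contains all of these, and by translation there are at least two of them.

The converse is \cite[Theorem 2.1(2)]{KLS26}, whose argument we recall. If $n\ge M^d$, each translate of $A_1^d$ is vacant throughout some recurrent class. A unique recurrent class would have all these translates vacant, which forces $n=N^d$.
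\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(1) Let $\eta$ have $n\le\nrec$ vacancies and no empty box. By \eqref{eq:box}, Proposition \ref{prop:light} applies to every configuration reachable from $\eta$. Each of them can therefore reach every spread configuration with $n$ vacancies, by Lemma \ref{lem:transport}(2). Spread configurations have no empty box, so both assertions follow.

(2) By Proposition \ref{prop:freeze}, a light configuration can reach a configuration from which it cannot return.
\end{proof}

\section{\label{sec4}Visited Clusters and Proof of Theorem \ref{thm3}}
Throughout this section, $0<\rho<1/(9d\,6^d)$ and $N$ is large. In a graph of maximal degree at most $\Delta$, a given vertex lies in at most $(e\Delta)^j$ connected sets of size $j$ \cite[Problem 45]{Bol06}.

\subsection{Visited Clusters Are Small}
Write $x\approx y$ if $x-y\in\{-1,0,1\}^d+\mathcal V$. This defines a graph of degree at most $\Delta:=(2d+3)3^{d-1}$. For $P\subset\T_N^d$, let $P^-:=P-\{0,1\}^d$. A nonempty set $P$ is a \emph{witness} for $\eta$ if it is $\approx$-connected and $P^-$ contains at least $|P|$ particles of $\eta$.

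A \emph{cluster} of a finite legal path is a connected component of the set of sites that are occupied at some step of the path. The next lemma refines \cite[Lemma 4.4]{KLS26}.

\begin{lem}\label{lem:witness}
Every cluster $S$ of a path starting from $\eta$ is contained in $P^-$ for some witness $P$ for $\eta$.
\end{lem}

\begin{proof}
No particle enters or leaves $S$. Let $z\in S$. At some step the box $z+\{0,1\}^d$ contains a particle in $S$, and this remains true afterwards. Indeed, the facilitator of a particle leaving the box lies in the box, and it lies in $S$ because it is adjacent to that particle.

Choose $p(z)\in S\cap(z+\{0,1\}^d)$ occupied at the end of the path, and let $P:=p(S)$. Then $S\subset P^-$, and $P$ is $\approx$-connected because $S$ is connected. Finally, $|P|$ is at most the number of particles in $S$, which is the same at the beginning as at the end.
\end{proof}

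Under $\nu_\rho$, a given set of size $j$ is a witness with probability at most $\binom{2^dj}{j}\rho^j\le(e2^d\rho)^j$. Hence, for each site $x$,
\begin{equation}\label{eq:kappa}
\nu_\rho\bigl(x\text{ lies in a witness of size }j\bigr)\le\kappa^j,\qquad
\kappa:=e^2\Delta2^d\rho<\frac{e^2(2d+3)}{27d}<1.
\end{equation}
Let $\mathcal G$ be the event that $\eta_0$ has no witness of size greater than $C_0\log N$. By \eqref{eq:kappa}, we may fix $C_0$ so that $\mathcal G$ holds with high probability. On $\mathcal G$, every cluster has at most $L:=2^dC_0\log N$ sites.

\subsection{The Upper Bound}
Fix a connected set $S$ with $|S|\le L$. Let $\eta^S$ be the FEP started from $\eta_0\mathbf 1_S$ and driven by the same clocks as $\eta$. Let $\theta_S$ be the first time at which $\eta^S$ has a particle outside $S$ or has no two adjacent particles.

\begin{lem}\label{lem:tail}
For every $\eta_0$ and every $T\ge0$, we have $\PP[\theta_S>T]\le\exp\bigl(L/4-T/(2L^2)\bigr)$.
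\end{lem}

\begin{proof}
Since $L=o(N)$, we may regard $S$ and its neighbors as a subset of $\Z^d$ with $0\in S$. As in \cite[Lemma 4.7]{KLS26}, let $Q_t:=\sum_x\eta^S_t(x)\|x\|_2^2$. Before $\theta_S$ we have $Q_t\le L^3$.

The legal jumps come in pairs, one pair for each maximal run of $k\ge2$ particles along an axis. If the run occupies the coordinates $u,\dots,u+k-1$, its two jumps change $Q$ by $\delta_1=-2u+1$ and $\delta_2=2(u+k)-1$. Thus $\delta_1+\delta_2=2k\ge4$ and $|\delta_i|\le2L$. Take $\lambda:=1/(4L^2)$. Since $e^s\le1+s+s^2$ for $|s|\le1$,
\[
(e^{-\lambda\delta_1}-1)+(e^{-\lambda\delta_2}-1)\le-4\lambda+8\lambda^2L^2=-2\lambda.
\]
There is at least one such run before $\theta_S$. So $\exp(-\lambda Q_t+2\lambda t)$, stopped at $\theta_S$, is a supermartingale with initial value at most one. On $\{\theta_S>T\}$ its value at time $T$ is at least $\exp(-\lambda L^3+2\lambda T)$, and the bound follows.
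\end{proof}

Suppose that $\mathcal G$ holds and that $\eta_T$ has two adjacent particles. They lie in one cluster $S$ of the path up to time $T$, and $|S|\le L$. The outer boundary of $S$ is vacant throughout $[0,T]$, so $\eta_t^S=\eta_t\mathbf 1_S$ on this interval. A configuration without adjacent particles is absorbing, and hence $\theta_S>T$.

There are at most $N^d\sum_{j\le L}(2ed)^j\le N^{C'}$ choices for $S$. Take $T=C(\log N)^3$ with $C$ large. Lemma \ref{lem:tail} and a union bound show that $\eta_T$ has no adjacent particles with high probability. On this event $\ttr\le T$, and $\eta_{\ttr}=\eta_T$ is absorbing.

\subsection{The Lower Bound}
Let $\ell:=\lfloor a\log N\rfloor$, with $a>0$ to be chosen. Let $I:=\{e_1,2e_1,\dots,4\ell e_1\}$, and let $\bar I$ consist of $I$ and its neighbors, so that $|\bar I|\le12d\ell$. For $0\le j\le2\ell$, let $\zeta_j$ be the configuration whose only particles are at the following positions of $I$:
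\[
2,4,\dots,2j\qquad\text{and}\qquad2j+1,2j+3,\dots,4\ell-1.
\]
For $0<j<2\ell$, the only legal jumps from $\zeta_j$ lead to $\zeta_{j-1}$ and $\zeta_{j+1}$. The index therefore performs a simple random walk, absorbed at $0$ and $2\ell$. The function $\sin(\pi j/2\ell)$ is an eigenfunction of this walk, with decay rate $2(1-\cos(\pi/2\ell))\le3/\ell^2$. Hence the process started from $\zeta_\ell$ is unabsorbed at time $\ell^3$ with probability at least $e^{-3\ell}$.

It remains to isolate such a segment. Let $D_z$ be the decreasing event that there is no witness $P$ with $|P|\le C_0\log N$ and $z\in P^-$. Choose $J$ such that $2^d\sum_{j>J}\kappa^j\le1/2$. By \eqref{eq:kappa}, with probability at least $1/2$ no witness of size greater than $J$ has $z\in P^-$. Smaller witnesses are excluded if all sites within distance $2J$ of $z$ are vacant. Both events are decreasing, so Harris' inequality \cite{Har60} gives
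\[
\nu_\rho(D_z)\ge p:=\tfrac12(1-\rho)^{(4J+1)^d},\qquad\text{and then}\qquad
\nu_\rho\Bigl(\bigcap_{z\in\bar I}D_z\Bigr)\ge p^{12d\ell}.
\]

Let $\eta_0'$ be obtained from $\eta_0$ by emptying $\bar I$. Let $F$ be the intersection of the following three independent events:
\begin{enumerate}
\item $\eta_0$ agrees with $\zeta_\ell$ on $\bar I$;
\item $\eta_0'\in\bigcap_{z\in\bar I}D_z$;
\item the process started from $\zeta_\ell$, with the same clocks, is unabsorbed at time $\ell^3$.
\end{enumerate}
Since $\eta_0'\le\eta_0$, we get $\PP[F]\ge(\rho p)^{12d\ell}e^{-3\ell}\ge N^{-1/2}$ if $a$ is small enough. The event $F$ depends only on initial values and clocks within distance $O(\log N)$ of the origin. As $d\ge2$, it has $N$ mutually independent translates, and with high probability one of them occurs.

Suppose, after translation, that $F\cap\mathcal G$ holds. Every witness for $\eta_0'$ is a witness for $\eta_0$, so $\eta_0'$ has no witness $P$ for which $P^-$ meets $\bar I$. By Lemma \ref{lem:witness}, the process started from $\eta_0'$ never visits $\bar I$. The process started from $\zeta_\ell$ stays in $I$. The two never interact, and $\eta_t$ is their superposition. In particular, $\eta_{\ell^3}$ is not absorbing. Since $\eta_{\ttr}$ is absorbing with high probability, we conclude that $\ttr>\ell^3$ with high probability. This proves Theorem \ref{thm3}.\qed

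\section{\label{sec5}Proof of Theorem \ref{thm4}}

\subsection{A Robust Criterion for Transience}

\begin{prop}\label{prop:robust}
Let $d\ge2$, $\varepsilon>0$, $N\ge2/\varepsilon$ and $\delta:=\min\{\varepsilon/3,2^{1-d}\}$. Suppose that $\ntr\le n\le(\frac12-\varepsilon)N^d$. Then every configuration with $n$ vacancies and fewer than $\delta N^{d-1}$ heavy lines is transient.
\end{prop}

\begin{proof}
Note that $\delta N^{d-1}\le M^{d-1}$. By Proposition \ref{prop:freeze}, it therefore suffices to show that the configuration can reach a light one. Suppose that it has $h$ heavy lines, with $1\le h<\delta N^{d-1}$.

Let $W\subset\T_N^{d-1}$ be the set of lines with at most $M-2$ vacancies. Every other line has at least $N/2-1$ vacancies, so
\[
|W|\ge N^{d-1}\Bigl(1-\frac{(1-2\varepsilon)N}{N-2}\Bigr)\ge\varepsilon N^{d-1}\ge3h.
\]
The set $G:=\{0,2,\dots,2M-4\}\times\T_N^{d-2}$ has density $(M-1)/N\ge1/3$ in $\T_N^{d-1}$. By averaging, some translate $G'$ of $G$ satisfies $|G'\cap W|\ge h$. Every subset of $G'$ is the vacancy set of a spread $(d-1)$-dimensional configuration.

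Choose a hyperplane $H=\{x_1=a\}$ that contains a vacancy of a heavy line, and rearrange the light lines so that they are occupied on $H$. Now $H$ contains $j$ vacancies, all on heavy lines, where $1\le j\le h<M^{d-1}$. Apply Proposition \ref{prop:light}(a) and Lemma \ref{lem:transport}(2) inside $H$ to move them to $j$ points of $G'\cap W$.

No light line has become heavy, and the total number of vacancies on heavy lines has strictly decreased. After finitely many repetitions the configuration is light.
\end{proof}

\subsection{Few Lines Are Heavy}
We use Janson's form of Hoeffding's inequality \cite[Theorem 2.1]{Jan04}. Let $X_1,\dots,X_k$ be $[0,1]$-valued functions of a family of independent random variables. Suppose that each $X_i$ shares an argument with at most $D$ of the $X_j$, itself included. Then, for $s>0$ and either sign,
\begin{equation}\label{eq:janson}
\PP\Bigl[\pm\sum_{i=1}^k(X_i-\EE X_i)\ge s\Bigr]\le\exp\Bigl(-\frac{2s^2}{Dk}\Bigr).
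\end{equation}

\begin{lem}\label{lem:heavy}
Let $\mu$ be a block factor of density $\rho>1/2$, and let $\delta>0$. There are $c,C>0$, depending also on $\delta$, such that for all $N$ and $t\ge0$,
\[
\PP_\mu\bigl[\eta_t\text{ has at least }\delta N^{d-1}\text{ heavy lines}\bigr]\le C\exp\bigl(-c(N/(1+t))^d\bigr).
\]
\end{lem}

\begin{proof}
Put $\varepsilon:=(\rho-1/2)/4$, and let $R$ be the radius of the block factor. Let $r:=\lceil C_1(1+t)\rceil$, where $C_1$ is so large that $r\ge36det$, $r\ge R$ and $2^{-r}\le\varepsilon$.

We trace dependencies backwards in time, as in \cite[Lemma 5.6]{KLS26}. A \emph{chain of length $j$ from $x$} consists of sites $x=x^0,x^1,\dots,x^j$ and times $t\ge s_1>\dots>s_j>0$ such that, at each time $s_i$, a clock rings whose support contains $x^{i-1}$ and $x^i$. Each site lies in $6d$ supports, and each support has three sites. The expected number of chains of length $r$ from $x$ is therefore at most
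\[
(18dt)^r/r!\le(18det/r)^r\le2^{-r}.
\]
Set $Z(x):=1$ if such a chain exists, and $Z(x):=1-\eta_t(x)$ otherwise. Translation invariance and conservation of particles give $\EE[\eta_t(x)]=\rho$. Hence
\[
Z(x)\ge1-\eta_t(x),\qquad\EE Z(x)\le1-\rho+2^{-r}\le\tfrac12-3\varepsilon.
\]

Each step of a chain covers distance at most two, so the existence of a chain of length $r$ is decided by the clocks within distance $2r$ of $x$. If there is no such chain, then $\eta_t(x)$ can be computed from these clocks and the initial values within distance $2r$, by following all chains from $x$. Thus $Z(x)$ is a function of the clocks and the variables $U_z$ within distance $3r$ of $x$.

Fix an integer $C_2\ge3$ with $\sqrt{13/C_2}\le\varepsilon\delta$, and let $\ell:=C_2r$. If $\ell>N$, the lemma is trivial for large $C$, so assume that $\ell\le N$. Define
\[
Y(x):=\Bigl(\frac1\ell\sum_{j=0}^{\ell-1}Z(x+je_1)-\frac12+3\varepsilon\Bigr)_+\in[0,1].
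\]
Values of $Z$ at distance greater than $6r$ are independent. The average in this formula therefore has variance at most $(12r+1)/\ell\le13/C_2$, and so $\EE Y(x)\le\varepsilon\delta$.

On a heavy line the values of $Z$ sum to at least $N/2$, so the values of $Y$ sum to at least $3\varepsilon N$. The event in the lemma thus implies that
\[
\sum_{x\in\T_N^d}\bigl(Y(x)-\EE Y(x)\bigr)\ge2\varepsilon\delta N^d.
\]
Each $Y(x)$ depends only on the data within distance $2\ell$ of $x$, so \eqref{eq:janson} applies with $D=(9\ell)^d$. It bounds the probability by $\exp(-8\varepsilon^2\delta^2N^d/(9\ell)^d)$. Since $\ell\le C(1+t)$, the lemma follows.
\end{proof}

\subsection{Conclusion of the Proof}

\begin{proof}[Proof of Theorem \ref{thm4}(1)]
By enlarging $C$, we may assume that $N$ is large. Let $\varepsilon:=(\rho-1/2)/4$, and take $\delta$ from Proposition \ref{prop:robust}. We have $\ntr/N^d\to1-\rho_\pi<1-\rho<\frac12-\varepsilon$. By \eqref{eq:janson}, the conserved number of vacancies therefore satisfies $\ntr\le n\le(\frac12-\varepsilon)N^d$, except on an event of probability at most $2e^{-cN^d}$.

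If these inequalities hold and $\ttr\le t$, then $\eta_t$ is recurrent. By Proposition \ref{prop:robust} it has at least $\delta N^{d-1}$ heavy lines. Lemma \ref{lem:heavy} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}(2)]
For any $\theta\in(0,1/2)$, a standard local-minimum construction gives a block-factor set $\mathcal I$ of density $\theta$ with no two adjacent sites. Let $U_x=(U_x',U_x'')$ be i.i.d.\ uniform on $[0,1]^2$. Let $w(x)\in\{-R,\dots,R\}^d\subset\Z^d$ be the vector $u$ that minimizes $U'_{x+u}$. Put $x$ in $\mathcal I$ if the following three conditions hold:
\begin{enumerate}
\item $w(x)=v+w(x+v)$ for all $v\in\mathcal V$;
\item the coordinates of $w(x)$ have an even sum;
\item $U''_x\le p$.
\end{enumerate}
The first two conditions prevent adjacent sites from both belonging to $\mathcal I$. The first holds whenever the minimum of $U'$ within distance $R+1$ of $x$ is attained within distance $R-1$, so its probability tends to one as $R\to\infty$. The probability of the second tends to $1/2$. Thus suitable $R$ and $p$ give density $\theta$.

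If $\rho<1/2$, take $\theta=\rho$ and place the particles on $\mathcal I$. This configuration is absorbing.

If $\rho>\rho_\pi\ge1/2$, take $\theta=1-\rho$ and place the vacancies on $\mathcal I$. By \eqref{eq:janson} and a union bound over the lines, with high probability every line is light and $n\le\nrec$. The configuration is then spread, and it is recurrent by Theorem \ref{thm2}(1).
\end{proof}

\end{document}
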